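\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\smq}{\ensuremath{{\sf SMQ}}\xspace}
\newcommand{\smqi}{\ensuremath{{\sf SMQI}}\xspace}
\newcommand{\mv}{{\sf MIN}}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\fwd}{\operatorname{fwd}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cI}{\mathcal{I}}

\title{Approximation Schemes and Hardness for Identifying\\ Approximate Minimizers under Stochastic Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

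\begin{document}
\maketitle

\begin{abstract}
We are given $n$ independent random variables, a cost for observing each of them, and a tolerance $\delta$. The task is to find a value (or a variable) that is certain to be within $\delta$ of the minimum, at least expected cost. Al-Thani and Nagarajan obtained approximation ratios of $4$ for unit costs, and of $5.83$ (value) and $7.47$ (variable) for general costs. We determine the approximability of both problems. For general costs and every $\epsilon>0$, we compute a policy within a factor $1+\epsilon$ of the optimal adaptive policy, in time $\Phi(\epsilon)$ times a fixed polynomial in the input size. We also prove that both problems are strongly NP-hard even for unit costs, so neither has a fully polynomial approximation scheme unless P${}={}$NP. For finding a variable, the hardness already holds at $\delta=0$. Finally, we give a simple non-adaptive algorithm with ratios $2$ (value) and $3$ (variable) for general costs, and we raise the lower bound on the adaptivity gap from $12/11$ to $e/(e-1)$.
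\end{abstract}

\section{Introduction}

Suppose that one of $n$ alternatives must be chosen. The quality of each has a known distribution, and a costly test reveals it exactly. We may be content with an alternative that is close to the best one, provided that the tests performed prove it to be so. Which tests should be run, and in what order? A test can help in two ways: it can discover a good alternative, or it can rule out a potentially better one. A policy has to divide its spending between these two purposes, and the right division changes with what it has seen.

This problem was introduced by Al-Thani and Nagarajan~\cite{AN25}, who gave constant-factor approximation algorithms. It lies between {\em stochastic combinatorial optimization}~\cite{DGV08} and {\em optimization under explorable uncertainty}~\cite{Kahan91,CHLT21}. In this paper we show that the optimal adaptive policy can be approximated arbitrarily well, and that finding it exactly is strongly NP-hard.

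\subsection{Problem Definition}

An instance $\cI$ consists of independent random variables (r.v.s) $X_1,\dots,X_n$ of finite support, query costs $c_1,\dots,c_n\ge0$, and a precision $\delta\ge 0$. The distributions are listed explicitly, all numbers are rational, and $|\cI|$ is the input length. Let $\ell_j$ and $r_j$ be the smallest and largest values that $X_j$ takes with positive probability. We write $N=[n]$, $c(S)=\sum_{j\in S}c_j$ and $\mv=\min_{j\in N}X_j$.

Paying $c_j$ reveals $X_j$. In the {\em stochastic minimum query} problem (\smq) we must output a number in $[\mv,\mv+\delta]$. In the {\em identification} version (\smqi) we must output an index $i$, queried or not, with $X_i\le\mv+\delta$. In both problems the output must be correct with probability one, and the objective is the expected query cost.

\paragraph{Adaptive and non-adaptive policies.} A policy is a decision tree: each query may depend on all earlier observations. We write $\opt$ for the least expected cost of a policy. A policy is {\em non-adaptive} if it follows a fixed order and uses the observations only to decide when to stop. The {\em adaptivity gap} is the supremum, over all instances, of the best non-adaptive cost divided by $\opt$. An algorithm is required to output a policy in a form that can be executed within the algorithm's time bound.

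\subsection{Results}

Our main result is an efficient polynomial-time approximation scheme (EPTAS).

\begin{thm}\label{thm:eptas}
For \smq and \smqi with general costs and any $\epsilon>0$, a policy of expected cost at most $(1+\epsilon)\opt$ can be computed deterministically in time $\Phi(\epsilon)\cdot\poly(|\cI|)$, where $\Phi$ depends only on $\epsilon$.
\end{thm}

The difficulty is that $\opt$ may be spread over many cost scales, each reached with tiny probability, so that additive errors cannot be tolerated directly. We cut the cost axis into windows. At the start of a window we query a cheap set that leaves us unfinished with probability no larger than the corresponding tail probability of the optimal policy. Conditioned on being unfinished, an additive error is affordable, and we obtain one using a decision tree of constant size whose nodes query whole sets of r.v.s. The function $\Phi$ is triply exponential in $1/\epsilon$.

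Next, we show that the dependence on $1/\epsilon$ cannot be made polynomial.

\begin{thm}\label{thm:hard}
With unit costs, \smq is strongly NP-hard for every $\delta>0$, and \smqi is strongly NP-hard for every $\delta\ge0$. Unless P${}={}$NP, neither has a $(1+\epsilon)$-approximation algorithm running in time $\poly(|\cI|,1/\epsilon)$.
\end{thm}

The remaining case, \smq with $\delta=0$, is solved exactly by querying in order of left endpoints (see~\cite{AN25}).

The policies of Theorem~\ref{thm:eptas} are adaptive, while those of~\cite{AN25} are not. Our last result improves on~\cite{AN25} within the non-adaptive class as well, by a fast local-ratio algorithm. It also shows that Theorem~\ref{thm:eptas} cannot be achieved without adaptivity.

\begin{thm}\label{thm:na}
For general costs, one can compute in polynomial time a non-adaptive policy of expected cost at most $2\,\opt$ for \smq, and at most $3\,\opt$ for \smqi. The adaptivity gap of both problems is at least $\frac{e}{e-1}>1.58$, even for unit costs.
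\end{thm}

\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{AN25} & here, non-adaptive & here, adaptive\\ \hline
\smq, unit costs & $4$ & $2$ & $1+\epsilon$\\
\smq, general costs & $3+2\sqrt2+\epsilon\approx5.83$ & $2$ & $1+\epsilon$\\
\smqi, unit costs & $4$ & $3$ & $1+\epsilon$\\
\smqi, general costs & $4+2\sqrt3+\epsilon\approx7.47$ & $3$ & $1+\epsilon$
\end{tabular}
\end{center}

We do not determine the adaptivity gap exactly. We conjecture that it equals $e/(e-1)$ for \smq.

\subsection{Related Work}

To our knowledge, the ratios of~\cite{AN25} were the best known for general $\delta$. That paper also gives a lower bound of $12/11$ on the adaptivity gap of \smq. The case $\delta=0$ of \smqi was studied earlier by Chaplick, Halld\'orsson, de Lima and Tonoyan~\cite{CHLT21}, who obtained a ratio of about $1.45$. They gave evidence that finding an optimal decision tree is hard, but no proof. Theorems~\ref{thm:eptas} and~\ref{thm:hard} settle both aspects of that case for finitely supported distributions.

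Our approximation scheme builds on three earlier ideas. The first is the comparison of stopping probabilities in~\cite{AN25}: our Lemma~\ref{lem:screen} is a variant of their key lemmas, which we prove again in the form we need. The second is to cut the cost axis at a shifted geometric sequence. Nielsen, Rohwedder and Schewior~\cite{NRS25} used this to approximate the best {\em non-adaptive} policy for evaluating symmetric Boolean functions with unit costs. The third is the use of block-adaptive policies and their signatures. These originate with Bhalgat, Goel and Khanna~\cite{BGK11}, and were developed for maximization problems by Li and Yuan~\cite{LY13}, Fu, Li and Xu~\cite{FLX18}, and Segev and Singla~\cite{SS21}. What we add is a reduction from multiplicative to additive error for the adaptive minimum-cost objective, and a rounding of the stopping rules under which block policies apply. The search for the blocks uses list trimming, as in approximation schemes for knapsack~\cite{IK75}.

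The non-adaptive algorithm follows the local-ratio method~\cite{BE85}. A related primal-dual method gives adaptive policies for stochastic submodular cover~\cite{DHK16}. Charging a query to the event that it succeeds is familiar from Pandora's box~\cite{Wei79,KWW16}. Our lower bound on the adaptivity gap is modeled on the $e/(e-1)$ bound for ski rental~\cite{KMMO94}.

\subsection{Preliminaries}\label{sec:prelim}

Number the r.v.s so that $\ell_1\le\dots\le\ell_n$, and define
\[
\rk(x)=|\{j:\ell_j<x-\delta\}|,\qquad R=\min_{j\in N} r_j,\qquad K=\rk(R).
\]
Thus the r.v.s that could be more than $\delta$ below $x$ form the prefix $[\rk(x)]$, where $[0]=\emptyset$. For $S\subseteq N$ let $M(S)=\min(\{R\}\cup\{X_j:j\in S\})$. For $i\in N$ let $P_i=[\rk(r_i)]\setminus\{i\}$.

\paragraph{Stopping rules.} We use the characterization of stopping from~\cite[\S1.4 and \S2.2]{AN25}. Suppose that the set $S$ has been queried. An \smq policy can stop if and only if Rule~1 holds, and an \smqi policy can stop if and only if Rule~1 or Rule~2 holds.
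\begin{description}
\item[Rule 1.] $[\rk(M(S))]\subseteq S$.
\item[Rule 2.] For some $i\in N$, we have $P_i\subseteq S$ and $X_j\ge r_i-\delta$ for all $j\in P_i$.
\end{description}
Under Rule~1 the policy outputs $M(S)$, or an index that determines this minimum. Under Rule~2 it outputs $i$. We call $S$ {\em sufficient} (for a given realization) if stopping is allowed. The two problems are treated together below; for \smq, all references to Rule~2 should be ignored.

\begin{prop}\label{prop:rules}
\begin{enumerate}
\item[(a)] Supersets of sufficient sets are sufficient, and $[K]$ is always sufficient.
\item[(b)] $P_i\supseteq[K]\setminus\{i\}$ for every $i$. If $S$ satisfies Rule~2 through $i$ and violates Rule~1, then $[K]\setminus S=\{i\}$ and $M(S)\ge r_i-\delta$.
\item[(c)] If $P_i\subseteq S$ and $M(S)\ge r_i-\delta$, then Rule~2 holds. Hence sufficiency depends only on $S$ and $M(S)$.
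\end{enumerate}
\end{prop}
\begin{proof}
Part (a) holds because $M(S)\le R$ and $M(S)$ can only decrease as $S$ grows. In (b), the inclusion follows from $r_i\ge R$. As Rule~1 fails, $[K]\not\subseteq S$, so $[K]\setminus S=\{i\}$. Every $j\ne i$ has $X_j\ge r_i-\delta$: this is Rule~2 if $j\in P_i$, and otherwise $\ell_j\ge r_i-\delta$. So also $R\ge r_i-\delta$, and $M(S)\ge r_i-\delta$ as $i\notin S$. The first claim in (c) is immediate, and the second follows from it and (b).
\end{proof}

We write $S_\sigma$ for the random set queried by a policy $\sigma$.

\section{Approximation Scheme for General Costs}\label{sec:scheme}

The algorithm alternates between two subroutines. The first finds a fixed set that is at least as likely to suffice as any policy with a fifth of its budget. It is described in Appendix~\ref{app:screen}.

\begin{lem}\label{lem:screen}
Given $a>0$, we can compute in polynomial time a set $W$ with $c(W)\le 5a$ such that every policy $\sigma$ satisfies
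\[
\Pr[W\text{ is not sufficient}]\le\Pr[c(S_\sigma)>a].
\]
If $a\ge c(N)$, then $W=[K]$.
\end{lem}

The second subroutine solves a version of the problem in which one may pay to give up.

\begin{defn}
Suppose that $W$ has been queried and $M(W)=\mu$, and fix a penalty $b>0$. A {\em partial policy from $(W,\mu)$} adaptively queries r.v.s outside $W$. It ends either by {\em declaring success}, which is allowed only if $W$ together with its own queries is sufficient, or by {\em giving up}. Its {\em value} is its expected query cost plus $b$ times the probability of giving up. It is {\em $t$-bounded} if its query cost never exceeds $t$.
\end{defn}

This is well defined by Proposition~\ref{prop:rules}(c). The following is the key lemma, proved in \S\ref{sec:key}.

\begin{lem}\label{lem:key}
Given $W,\mu,b$ and an integer $L\ge1$, we can compute a partial policy from $(W,\mu)$, together with its value, in time $\Phi'(L)\cdot\poly(|\cI|)$. This value exceeds the value of any $b$-bounded partial policy from $(W,\mu)$ by at most $3b/L$.
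\end{lem}

We may assume that some cost is positive; let $c_{\min}$ be the smallest positive cost. Set $p=\lceil14/\epsilon\rceil$ and $L=15\cdot2^p$. For a {\em shift} $s\in\{0,\dots,p-1\}$, define
\[
a_k=2^{s+(k-1)p}\,c_{\min}\quad\text{and}\quad b_k=5a_{k+1}\qquad(k\ge0).
\]
Note that $a_0<c_{\min}$ and $3b_k/L=a_k$. Let $\kappa$ be the smallest $k\ge1$ with $a_k\ge c(N)$. Let $W_0$ be the set of zero-cost r.v.s, and for $1\le k\le\kappa$ let $W_k$ be the set given by Lemma~\ref{lem:screen} for $a=a_k$. Let $\tau_{k,\mu}$ be the partial policy from $(W_k,\mu)$ given by Lemma~\ref{lem:key} for the penalty $b_k$. The policy for shift $s$ is Algorithm~\ref{alg:scheme}.

\begin{algorithm}
\caption{Screen and Solve (shift $s$)}\label{alg:scheme}
\begin{algorithmic}[1]
\For{$k=0,1,\dots,\kappa-1$}\Comment{stage $k$}
\State Query $W_k$. If $W_k$ is sufficient, stop.
\State Run $\tau_{k,\mu}$ for $\mu=M(W_k)$. If it declares success, stop.
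\EndFor
\State Query $W_\kappa=[K]$ and stop.
\end{algorithmic}
\end{algorithm}

Each stage ignores what earlier stages have seen. If it asks for a value that is already known, that value is looked up rather than paid for again.

\subsection{Analysis}

Let $\sigma$ be an optimal policy, $C=c(S_\sigma)$ and $G(t)=\Pr[C>t]$, so that $\opt=\int_0^\infty G(t)\,dt$. Let $F_k$ be the event that $W_k$ is not sufficient. Then
\begin{equation}\label{eq:screen}
\Pr[F_k]\le G(a_k).
\end{equation}
For $k\ge1$ this is Lemma~\ref{lem:screen}. For $k=0$ it holds because $C\le a_0$ implies $S_\sigma\subseteq W_0$.

We define a random variable $Z_k$ on every realization, whether or not stage $k$ is reached. Outside $F_k$ it is zero. On $F_k$ it is the query cost of $\tau_{k,M(W_k)}$, plus $b_k$ if that partial policy gives up. The set $W_0$ is free, and $W_{k+1}$, which costs at most $b_k$, is queried only after stage $k$ gives up. So Algorithm~\ref{alg:scheme} pays at most $\sum_{k<\kappa}Z_k$, and its expected cost is at most
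\[
U_s:=\sum_{k<\kappa}\E[Z_k].
\]

\begin{lem}\label{lem:stage}
For each $k<\kappa$, we have $\displaystyle \E[Z_k]\le\int_{a_k}^{a_{k+1}}G(t)\,dt+2a_kG(a_k)+5a_{k+1}G(a_{k+1})$.
\end{lem}
\begin{proof}
Condition on any values of the r.v.s in $W_k$ for which $F_k$ occurs. Consider the partial policy that simulates $\sigma$ from the beginning, looks up the values in $W_k$, and gives up just before the total cost of $\sigma$ would exceed $a_{k+1}$. It is $b_k$-bounded, pays at most $\min(C,a_{k+1})$ for queries, and gives up only if $C>a_{k+1}$. By Lemma~\ref{lem:key}, the value of $\tau_{k,M(W_k)}$ exceeds its value by at most $a_k$. Removing the conditioning,
\[
\E[Z_k]\le\E\big[\one_{F_k}\min(C,a_{k+1})\big]+b_k\,G(a_{k+1})+a_k\Pr[F_k].
\]
The first term equals $\int_0^{a_{k+1}}\Pr[F_k\wedge(C>t)]\,dt$, which is at most $a_k\Pr[F_k]+\int_{a_k}^{a_{k+1}}G(t)\,dt$. Now apply~\eqref{eq:screen}.
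\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Summing Lemma~\ref{lem:stage} over the stages gives $U_s\le\opt+7\sum_{k\ge0}a_kG(a_k)$. As $s$ and $k$ vary, the numbers $a_k$ are distinct and of the form $2^gc_{\min}$ with $g\in\mathbb Z$. Since $G$ is non-increasing, $aG(a)\le2\int_{a/2}^aG(t)\,dt$. The intervals $(a/2,a]$ for these numbers $a$ are disjoint, so
\[
\min_s U_s\le\frac1p\sum_{s=0}^{p-1}U_s\le\Big(1+\frac{14}p\Big)\opt\le(1+\epsilon)\opt.
\]
There are polynomially many stages, and each $M(W_k)$ takes polynomially many values, whose probabilities are easy to compute. So we can compute all the partial policies $\tau_{k,\mu}$, their values, and hence every $U_s$, within the stated time. We output the policy whose shift minimizes $U_s$.
\end{proof}

\subsection{Proof of Key Lemma}\label{sec:key}

We now prove Lemma~\ref{lem:key}. Let $u=b/L$. The proof has three steps, each of which loses at most $u$. Throughout, $S\subseteq N\setminus W$ denotes the set of new queries and $M=M(W\cup S)$ the current minimum.

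\paragraph{Step 1: rounding the stopping rules.} A {\em target} consists of a set $Q\subseteq N\setminus W$ and a condition on $M$. It is {\em met} if $Q\subseteq S$ and the condition holds. We use the following targets.
\begin{enumerate}
\item[(T0)] $Q=[K]\setminus W$, with no condition.
\item[(T1)] For $h=0,\dots,L$, let $k_h$ be the largest $k\le K$ with $c([k]\setminus W)\le hu$. Take $Q=[k_h]\setminus W$, with the condition $\rk(M)\le k_h$.
\item[(T2)] (\smqi only.) For each $i\in[K]\setminus W$ with $c_i>u$ and $c(P_i\setminus W)\le b$, take $Q=P_i\setminus W$, with the condition $M\ge r_i-\delta$.
\end{enumerate}
There are at most $L$ targets of type (T2). Indeed, for any one such index $i$, the set $P_i\setminus W$ contains all the others, each of cost more than $u$, and it costs at most $Lu$.

\begin{lem}\label{lem:targets}
\begin{enumerate}
\item[(a)] If a target is met, then $W\cup S$ is sufficient, and some target is met after any further queries.
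\item[(b)] If $W\cup S$ is sufficient and $c(S)\le b$, then a target can be met by further queries of total cost at most $u$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Targets (T0) and (T1) imply Rule~1, and they remain met. The target (T2) for $i$ implies Rule~2 by Proposition~\ref{prop:rules}(c). It remains met as long as $i$ is not queried, because every $j\notin P_i\cup\{i\}$ has $\ell_j\ge r_i-\delta$. Once $i$ is queried, (T0) is met.

(b) Suppose that Rule~1 holds, and let $k=\rk(M)\le K$. Then $c([k]\setminus W)\le b$, so $h=\lceil c([k]\setminus W)/u\rceil$ is at most $L$, and $k\le k_h$. Querying the rest of $[k_h]$ costs at most $u$ and meets a target of type (T1). Otherwise Rule~2 holds through some $i$, and Proposition~\ref{prop:rules}(b) says that $i$ is the only unqueried element of $[K]$ and that $M\ge r_i-\delta$. If $c_i\le u$, query $i$ to meet (T0). If $c_i>u$, then $i$ defines a target of type (T2), which is already met.
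\end{proof}

From now on, success may be declared only when a target is met. By Lemma~\ref{lem:targets}(b), any $b$-bounded partial policy can be turned into a $2b$-bounded one that obeys this restriction, while its value increases by at most $u$.

The conditions of the targets are at most $2L+1$ threshold conditions on $M$. So, with $D=2L+2$, there is a non-decreasing map $\lev:\mathbb R\to[D]$ such that every condition depends only on the {\em level} $\lev(M)$. The pair $(S,\lev(M))$ is the {\em state}. Querying $j$ changes the state $(S,d)$ to $(S\cup\{j\},\min(d,\lev(X_j)))$.

\paragraph{Step 2: querying in blocks.} Let $V(S,d)$ be the least value of a continuation from the state $(S,d)$ that spends at most $2b$ on further queries. By backward induction, it is attained by a policy whose decisions depend only on the state and the remaining budget. By Step~1, it is enough to compete with $V(\emptyset,\lev(\mu))$.

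A {\em block policy} queries a whole set (a {\em block}) at a time, and its decisions depend only on the levels reached at the ends of blocks.

\begin{lem}\label{lem:blocks}
From any state $(S,d)$ there is a block policy of value at most $V(S,d)+(d-1)u/D$ that always uses at most $d(4LD+1)$ blocks, each of cost at most $2b$.
\end{lem}
\begin{proof}
Let $v=u/D$. We use induction on $d$. Let $\tau$ attain $V(S,d)$ as above. While the level stays equal to $d$, the policy $\tau$ follows a fixed sequence of queries of total cost at most $2b$. Split this sequence greedily into consecutive blocks, opening a new block whenever adding the next r.v.\ to the current non-empty block would make it cost more than $v$. Every block is a singleton or costs at most $v$, and any two consecutive blocks together cost more than $v$. So there are at most $4b/v+1=4LD+1$ blocks.

The block policy queries these blocks in order. If the level never drops, it ends as $\tau$ does. This proves the case $d=1$. If the level is below $d$ at the end of some block, it continues with the block policy given by induction for the state it has reached. The bounds on the number and cost of the blocks follow.

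The two policies agree up to the query at which the level first drops. Condition on the history up to and including that query, and let $B$ be the rest of its block; then $c(B)\le v$. After querying $B$, the block policy is in some state $(S',d')$ with $d'\le d-1$. For each outcome of $B$, the rest of $\tau$ can be simulated from $(S',d')$ by looking up the values in $B$. The simulation pays no more than $\tau$, and by Lemma~\ref{lem:targets}(a) it can declare success whenever $\tau$ does. So the expectation of $V(S',d')$ over the outcome of $B$ is at most the remaining value of $\tau$. By induction, the block policy loses at most $v+(d-2)v=(d-1)v$.
\end{proof}

Let $\Delta=D(4LD+1)$. We represent block policies on the complete $D$-ary tree of depth $\Delta$. Each internal node $x$ carries a block $B_x\subseteq N\setminus W$, possibly empty, and the blocks on any root--leaf path are disjoint. After querying $B_x$, we move to the child numbered $\min_{j\in B_x}\lev(X_j)$, or to child $D$ if $B_x=\emptyset$. A leaf determines the final level: it is the minimum of $\lev(\mu)$ and the child numbers on its path. Each leaf is {\em labeled} with ``give up'' or with a target. In the second case, the final level must satisfy the target's condition, and the blocks on the path must cover its set $Q$.

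Apply Lemma~\ref{lem:blocks} to the initial state, pad short paths with empty blocks, and give up at all unreachable leaves. We obtain such a tree $\mathcal T^*$, with blocks $B^*_x$ of cost at most $2b$, whose value is at most $V(\emptyset,\lev(\mu))+u$.

\paragraph{Step 3: finding the blocks.} The number of labelings of the leaves depends only on $L$. We try all those that respect the conditions on the final levels. Once the labeling is fixed, the remaining constraints concern each r.v.\ separately. Namely, the set of nodes whose blocks contain $j$ must
\begin{itemize}
\item contain at most one node of each root--leaf path, and
\item contain a node on the path to each leaf whose target has $j\in Q$.
\end{itemize}
We also require this set to be empty if $c_j>2b$, as it is in $\mathcal T^*$. An {\em assignment} for $J\subseteq N\setminus W$ chooses such a set of nodes for every $j\in J$. The number of choices per r.v.\ is bounded in terms of $L$; if some r.v.\ has none, we discard the labeling.

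Let $\gamma=1/(17LD\Delta^2)$ and $q_{jd}=\Pr[\lev(X_j)\le d]$. Define $\hat q_{jd}=q_{jd}$ and $\hat c_j=c_j/b$, except that any of these numbers below $\gamma/n$ is replaced by zero. The {\em signature} of an assignment is the vector that lists, for every internal node $x$ and every level $d$,
\[
\hat c(B_x)=\sum_{j\in B_x}\hat c_j\qquad\text{and}\qquad \hat q_d(B_x)=1-\prod_{j\in B_x}(1-\hat q_{jd}).
\]
Its dimension $m$ depends only on $L$, and its non-zero coordinates lie in $[\gamma/n,2n]$. Two signatures are {\em $\lambda$-close} if each is coordinatewise at most $\lambda$ times the other.

\begin{lem}\label{lem:trim}
For a fixed labeling, we can compute in time $\Phi''(L)\cdot\poly(|\cI|)$ a list of assignments for $N\setminus W$ such that the signature of every assignment for $N\setminus W$ is $(1+2\gamma)$-close to that of a listed one.
\end{lem}
\begin{proof}
When assignments for two disjoint sets are combined, the cost coordinates add, and the probability coordinates combine by $y\oplus y'=y+y'-yy'$. Both operations preserve $\lambda$-closeness. For $\oplus$, let $y\le\lambda z$ and $y'\le\lambda z'$, where $\lambda\ge1$ and $y,y',z,z'\in[0,1]$. If $\lambda z'\ge1$, then $y\oplus y'\le1\le\lambda(z\oplus z')$. Otherwise,
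\[
y\oplus y'\le y\oplus(\lambda z')=\lambda z'+y(1-\lambda z')\le\lambda z'+\lambda z(1-z')=\lambda(z\oplus z').
\]

Split $N\setminus W$ recursively into halves, using at most $H=\lceil\log_2n\rceil+1$ layers. For a singleton, list all its assignments. For a larger set, list all combinations of entries from the lists of its two halves. Then trim the list as follows. Partition the range of each coordinate into $\{0\}$ and geometric intervals of ratio $1+\gamma/H$, and keep one assignment from each cell of the resulting grid. By induction over the layers, the signature of every assignment for $N\setminus W$ is $(1+\gamma/H)^H$-close to a listed one, and $(1+\gamma/H)^H\le e^\gamma\le1+2\gamma$.

A trimmed list has at most $\big(O(H\gamma^{-1}\log(2n/\gamma))\big)^m$ entries. Since $(\log n)^{2m}\le m^{O(m)}\,n$, this is at most $n$ times a function of $L$. All coordinates are rationals of polynomial length, which gives the running time.
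\end{proof}

We evaluate the trees from all lists and all labelings exactly, and return the best one. It remains to bound its value. For the labeling of $\mathcal T^*$, let $\mathcal T$ be a listed tree whose signature is $(1+2\gamma)$-close to that of $\mathcal T^*$, and let $B_x$ be its blocks. For any block $B$, put $q_d(B)=1-\prod_{j\in B}(1-q_{jd})$. Replacing the small numbers by zero changes $q_d(B)$ and $c(B)/b$ by at most $\gamma$, and only downwards. Hence, for all $x$ and $d$,
\begin{equation}\label{eq:close}
|q_d(B_x)-q_d(B_x^*)|\le3\gamma\qquad\text{and}\qquad c(B_x)\le(1+2\gamma)c(B^*_x)+\gamma b\le c(B_x^*)+5\gamma b.
\end{equation}

The blocks on a path are disjoint, so an execution of $\mathcal T$ is a Markov chain on the nodes. For $d<D$, it moves from $x$ to a child numbered at most $d$ with probability $q_d(B_x)$. The same holds for $\mathcal T^*$. By~\eqref{eq:close}, the two transition distributions at any node have total variation distance at most $3\gamma D$. So the chains can be coupled to reach the same leaf except with probability $3\gamma D\Delta$. When they reach the same leaf, $\mathcal T$ pays at most $5\gamma b\Delta$ more than $\mathcal T^*$. In every case $\mathcal T$ pays at most $3b\Delta+b\le4b\Delta$, including the penalty. Therefore the value of $\mathcal T$ exceeds that of $\mathcal T^*$ by at most
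\[
5\gamma b\Delta+12\gamma bD\Delta^2\le17\gamma bD\Delta^2=u.
\]
The three steps together lose at most $3u=3b/L$. This proves Lemma~\ref{lem:key}.\qed

\section{Hardness for Unit Costs}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from maximum acyclic subgraph. Given a loopless digraph on $[n]$ with $n\ge2$, let $e_{ij}=1$ if $(i,j)$ is an arc and $e_{ij}=0$ otherwise. For an order $\pi$ of $[n]$, write $i\prec j$ if $i$ precedes $j$, and let $\fwd(\pi)=\sum_{i\prec j}e_{ij}$. Maximizing $\fwd(\pi)$ is equivalent to minimum feedback arc set, which is NP-hard~\cite{Karp72}.

In both of our instances, each $X_i$ with $i\in[n]$ almost always takes its largest value, which we call {\em high}. All its other values are {\em low}. A policy is then essentially an order of $[n]$. A low value of $X_i$ allows some later r.v.s $j$ to be skipped, and the probability of the corresponding event $E_{ij}$ encodes $e_{ij}$. Let $\zeta=1/(1500n^8)$.

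\paragraph{The \smq instance.} Let $\delta=n$ and $\varphi_i(j)=\zeta(i+j+e_{ij})$ for $i,j\in[n]$. This is positive and non-decreasing in $j$. Define
\[
\Pr[X_i=i]=\varphi_i(1),\qquad \Pr[X_i=n+k+1]=\varphi_i(k+1)-\varphi_i(k)\quad(1\le k<n),
\]
and put the remaining probability on the high value $3n$. Then $\ell_i=i$, and the values $i$, $n+k+1$ and $3n$ have ranks $0$, $k$ and $n$, respectively. Let $\beta=0$, and let $E_{ij}$ be the event that $\rk(X_i)<j$. We have
\[
\Pr[E_{ij}]=\zeta(i+j)+\zeta e_{ij}.
\]

\paragraph{The \smqi instance.} Let $\delta=0$ and $\eta=1/(2n+2)$. There is an additional r.v.\ $X_0$, which equals $0$ with probability $\eta$ and equals $n+2$ otherwise. For $i\in[n]$, the r.v.\ $X_i$ has low values in $\{i,\dots,n+1\}$ and the high value $n+3$, with
\[
\Pr[X_i\le i]=\zeta,\qquad
\Pr[X_i\le j]=\frac{\zeta\big(3(j-i)+e_{ij}-e_{ji}\big)}{1-\eta}\quad(i<j\le n),\qquad
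\Pr[X_i\le n+1]=\frac{3\zeta i}{\eta}.
\]
These numbers are non-decreasing in the threshold; for the last step, note that $\Pr[X_i\le n]\le6n\zeta\le3\zeta i/\eta$. Here $\ell_i=i$ for all $i$, and $R=n+2$. Rule~2 can never hold through $i\ge1$, because $0\in P_i$ and $X_0<r_i$. It holds through $0$ exactly when $X_1,\dots,X_n$ have all been queried and are all high.

Let $\beta=1$, and let $E_{ij}$ be the event that $X_i$ is low and that $X_0=0$ or $X_i\le j$. Then $\Pr[E_{ij}]=3\zeta i+(1-\eta)\Pr[X_i\le j]$. So, for $i<j$,
\[
\Pr[E_{ij}]=\zeta(3j-e_{ji})+\zeta e_{ij}\qquad\text{and}\qquad\Pr[E_{ji}]=3\zeta j=\zeta(3j-e_{ji})+\zeta e_{ji}.
\]

\subsection{Analysis}

In both instances, each $X_i$ is low with probability at most $q:=12n^2\zeta$, and $\Pr[E_{ij}]-\zeta e_{ij}$ is symmetric in $i$ and $j$. For an order $\pi$, define the random variable
\[
C_\pi=n+\beta\cdot|\{i\in[n]:X_i\text{ is low}\}|-\sum_{i\prec j}\one[E_{ij}].
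\]
By the symmetry, $\E[C_\pi]=A-\zeta\fwd(\pi)$ for an easily computed number $A$ that does not depend on $\pi$.

Let $\omega$ be the realization in which $X_1,\dots,X_n$ are all high and, in the \smqi instance, $X_0=n+2$. On $\omega$, every policy queries all of $[n]$. Call a policy {\em regular} if it queries nothing else on $\omega$, and call the order of these queries its {\em default order}. In the \smq instance every policy is regular.

\begin{lem}\label{lem:order}
A regular policy with default order $\pi$ has expected cost at least $\E[C_\pi]-\zeta/10$. For each $\pi$ there is a policy $\sigma_\pi$ of expected cost at most $\E[C_\pi]+\zeta/10$.
\end{lem}
\begin{proof}
The policy $\sigma_\pi$ follows $\pi$ until it can stop or sees a low value. After a low value it queries $X_0$ (in the \smqi instance), and then the remaining r.v.s by increasing index until it can stop.

Suppose first that no $X_i$ is low. Then a regular policy pays $n=C_\pi$, and so does $\sigma_\pi$. Suppose next that exactly one $X_i$ is low. A regular policy with default order $\pi$ follows $\pi$ up to and including $i$. It can now stop only by Rule~1. In the \smq instance it must therefore query every $j\le\rk(X_i)$. In the \smqi instance it must query $X_0$ and, if $X_0\ne0$, every $j<X_i$. In both cases, an r.v.\ $j\succ i$ can be skipped only if $E_{ij}$ occurs. So the policy pays at least $C_\pi$, while $\sigma_\pi$ pays exactly $C_\pi$.

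Two or more low values occur with probability at most $n^2q^2/2$. The cost of a policy always differs from $C_\pi$ by at most $2n^2$. So these realizations contribute an error of at most $n^4q^2=144n^8\zeta^2<\zeta/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A policy that is not regular pays $n+1$ on $\omega$, so its expected cost is at least $(n+1)(1-\eta)(1-nq)\ge n+\frac14$. On the other hand, $\sigma_\pi$ has expected cost at most $n+nq\le n+\frac18$. So any policy of cost at most $\opt+\zeta/2$ is regular. By Lemma~\ref{lem:order},
\[
\big|\opt-\big(A-\zeta\max_\pi\fwd(\pi)\big)\big|\le\zeta/10,
\]
and the default order of such a policy is within $0.7$ of the maximum of $\fwd$. As $\fwd$ is an integer, this order is optimal. We can read it off by running the policy on $\omega$.

All numbers in the two instances have polynomially bounded numerators and denominators, which proves strong NP-hardness. Since $\opt\le n+1$, a $(1+\epsilon)$-approximation with $\epsilon=\zeta/(2n+2)$ would solve maximum acyclic subgraph, and $1/\epsilon$ is polynomial in $n$. Finally, the \smq instance can be rescaled to any $\delta>0$. The \smqi instance has integer values, so its stopping rules are the same for all $\delta\in[0,1)$, and rescaling covers every $\delta\ge0$.
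\end{proof}

\section{Non-adaptive Algorithm for General Costs}\label{sec:na}

We now prove the upper bounds in Theorem~\ref{thm:na}. The lower bound is in Appendix~\ref{app:gap}.

Suppose that $S$ has been queried and is not sufficient, and let $f$ be the first index outside $S$. To finish, an \smq policy must either query $f$ or find a value of rank less than $f$. We give weight $1$ to $f$, and give every other r.v.\ its probability of producing such a value. Under these weights, every policy pays at least $1$ in expectation, and every policy that stops as soon as it can pays at most $2$. Algorithm~\ref{alg:lr} decomposes the costs into weights of this kind. For \smqi, one more r.v.\ gets weight $1$ in order to account for Rule~2.

\begin{algorithm}
\caption{Non-Adaptive Local Ratio}\label{alg:lr}
\begin{algorithmic}[1]
\State Let $S\gets\emptyset$, let $\pi$ be the empty list, and let $z_j\gets c_j$ for all $j$.
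\While{$[K]\not\subseteq S$}\Comment{no queries are made in this loop}
\State Let $f$ be the smallest index outside $S$, and $\Gamma\gets\{f\}$.
\State (\smqi only.) If $P_f\not\subseteq S$, add one element of $P_f\setminus S$ to $\Gamma$.
\State Set $w_j=0$ for $j\in S$, $w_j=1$ for $j\in\Gamma$, and $w_j=\Pr[\rk(X_j)<f]$ for all other $j$.
\State Let $j^*$ minimize $z_j/w_j$ subject to $w_j>0$, and let $\theta=z_{j^*}/w_{j^*}$.
\State Update $z\gets z-\theta w$, add $j^*$ to $S$, and append $j^*$ to $\pi$.
\EndWhile
\State Query in the order $\pi$ until the queried set is sufficient.
\end{algorithmic}
\end{algorithm}

The loop has at most $n$ iterations. The final list contains $[K]$, so the resulting policy, also denoted $\pi$, is feasible.

\begin{lem}\label{lem:lr}
Fix an iteration, with its $S$, $f$, $\Gamma$ and $w$, and let $F$ be the event that $S$ is not sufficient. Then every policy $\sigma$ has $\E[w(S_\sigma)]\ge\Pr[F]$, and $\E[w(S_\pi)]\le(|\Gamma|+1)\Pr[F]$.
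\end{lem}
\begin{proof}
Let $I_j=1$ for $j\in\Gamma$, and $I_j=\one[\rk(X_j)<f]$ for $j\notin S\cup\Gamma$. Whether a policy queries $j$ is independent of $X_j$. So every policy $\sigma$, including $\pi$, satisfies
\begin{equation}\label{eq:hits}
\E[w(S_\sigma)]=\E\Big[\sum_{j\in S_\sigma\setminus S}I_j\Big].
\end{equation}

For the lower bound, we show that the sum in~\eqref{eq:hits} is at least $1$ on $F$. As $[f-1]\subseteq S$, on $F$ we have $\rk(M(S))\ge f$. Suppose that $\sigma$ stops by Rule~1. Then either $f\in S_\sigma$, or $\rk(M(S_\sigma))<f$. In the second case some $j\in S_\sigma\setminus S$ has $\rk(X_j)<f$, and so $I_j=1$. Now suppose that $\sigma$ stops by Rule~2 through $i$. If $i\ne f$, then $f\in P_i\subseteq S_\sigma$, because $f\le K$. If $i=f$, then $P_f\not\subseteq S$, since otherwise $S$ would itself satisfy Rule~2. In that case the second element of $\Gamma$ exists and lies in $P_f\subseteq S_\sigma$.

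For the upper bound, note that $\pi$ begins with the elements of $S$. So the sum is zero outside $F$. On $F$, Rule~1 holds as soon as $\pi$ sees a value of rank less than $f$. Hence the sum has at most one non-zero term outside $\Gamma$, and is at most $|\Gamma|+1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:na}]
Let $\theta_t\ge0$, $w^t$ and $F_t$ belong to iteration $t$. At the end, $c=z+\sum_t\theta_tw^t$, where $z\ge0$ and $z_j=0$ for every $j$ in $\pi$. Let $\alpha=2$ for \smq and $\alpha=3$ for \smqi, and let $\sigma$ be an optimal policy. By Lemma~\ref{lem:lr},
\[
\E[c(S_\pi)]=\sum_t\theta_t\,\E[w^t(S_\pi)]\le\alpha\sum_t\theta_t\Pr[F_t]\le\alpha\sum_t\theta_t\,\E[w^t(S_\sigma)]\le\alpha\cdot\opt.\qedhere
\]
\end{proof}

\appendix

\section{The Screening Subroutine}\label{app:screen}

We prove Lemma~\ref{lem:screen}. As in~\cite{AN25}, the set combines a prefix, an almost-prefix and a knapsack solution.

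\paragraph{Construction.} Let $k\le K$ be largest with $c([k])\le2a$. If $k=K$, return $W=[K]$, which is always sufficient. This covers the case $a\ge c(N)$. Otherwise $c([K])>2a$. Then at most one $i\in[K]$ has $c(P_i)\le a$: such an $i$ has $c_i>a$, and it belongs to $P_{i'}$ for every $i'\ne i$. Let $W'=[k]\cup P_i$ if this $i$ exists (for \smqi), and $W'=[k]$ otherwise.

For $j\notin W'$ let $y_j=\Pr[\rk(X_j)>k]$. Using the standard knapsack dynamic program, find a set $T\subseteq N\setminus W'$ that minimizes $\prod_{j\in T}y_j$ subject to $\sum_{j\in T}\lfloor nc_j/a\rfloor\le n$. Then $c(T)\le2a$, and
\begin{equation}\label{eq:knap}
\prod_{j\in T}y_j\;\le\; y^*:=\min\Big\{\prod_{j\in T'}y_j\;:\;T'\subseteq N\setminus W',\ c(T')\le a\Big\}.
\end{equation}
Return $W=W'\cup T$. Its cost is at most $2a+a+2a=5a$.

\paragraph{Analysis.} Condition on the values in $W'$. If $W'$ is sufficient, so is $W$, and there is nothing to prove. So assume that it is not. As $[k]\subseteq W'$, every value in $W'$ has rank greater than $k$. A value of rank at most $k$ in $T$ makes $W$ sufficient. By~\eqref{eq:knap}, the conditional probability that $W$ is not sufficient is at most $y^*$.

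Now suppose that $\sigma$ stops with $c(S_\sigma)\le a$. If Rule~1 fails, then by Proposition~\ref{prop:rules}(b) it stops by Rule~2 through an index in $[K]$ whose set $P_i$ costs at most $a$. But then $P_i\subseteq W'$, so $W'$ satisfies Rule~2, contrary to assumption. Hence Rule~1 holds, and $\rk(M(S_\sigma))\le k$ by the choice of $k$. As $k<K$, the policy has seen a value of rank at most $k$, and this value lies outside $W'$.

Finally, any decision tree on $N\setminus W'$ whose paths cost at most $a$ sees no such value with probability at least $y^*$. This is the fixed-threshold property from~\cite{AN25}, and it follows by induction on the depth. If the root queries $j$, the probability is $y_j$ times an average over subtrees, and each term of this average is at least the smallest product over sets that avoid $j$ and cost at most $a-c_j$. Applying this to $\sigma$ truncated at cost $a$ shows that $c(S_\sigma)>a$ with conditional probability at least $y^*$. Removing the conditioning proves the lemma.\qed

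\section{Adaptivity Gap}\label{app:gap}

We prove the lower bound in Theorem~\ref{thm:na}. Fix $m\ge2$, let $\rho=1/m$, and let $n\ge m+2$. All costs are $1$, $\delta=n$, and $\ell_j=j$. Each r.v.\ equals the high value $3n$ with the probability not assigned below.
\begin{itemize}
\item $X_1=1$ with probability $\rho$, and $X_1=n+k+1$ with probability $\rho(1-\rho)^{k-1}$ for $k=2,\dots,m$.
\item For $2\le j\le m$, $X_j=j$ with probability $1/n$.
\item For $j>m$, $X_j=j$ with probability $\rho$.
\end{itemize}
As in \S\ref{sec:hard}, the values $j$, $n+k+1$ and $3n$ have ranks $0$, $k$ and $n$, and $K=n$. In ski-rental terms, extending the queried prefix is renting, searching among the r.v.s $j>m$ is buying, and $X_1$ tells an adaptive policy the length of the season.

\paragraph{Non-adaptive policies.} Let $S$ consist of the first $t\le n-2$ r.v.s of any fixed order, and let $k$ be largest with $[k]\subseteq S$. Consider the event that all r.v.s in $S\setminus\{1\}$ are high and, if $1\in S$, that $\rk(X_1)>k$. On this event Rule~1 fails. Rule~2 fails too, by Proposition~\ref{prop:rules}(b), because two elements of $[K]$ are unqueried. The event has probability at least
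\[
(1-\rho)^{\min(k,m)+|S\setminus[m]|}\,(1-1/n)^m\;\ge\;(1-\rho)^t(1-1/n)^m.
\]
So in both \smq and \smqi, every non-adaptive policy has expected cost at least $(1-1/n)^m\sum_{t=0}^{n-2}(1-\rho)^t$. This tends to $m$ as $n\to\infty$.

\paragraph{An adaptive policy.} Query $X_1$. If it is not high, query the rest of $[\rk(X_1)]$ and stop. Otherwise query $X_{m+1},X_{m+2},\dots$ until a value of rank $0$ appears; if none does, query everything that remains. This policy satisfies Rule~1. As $n\to\infty$, its expected cost is at most
\[
\sum_{k=1}^mk\rho(1-\rho)^{k-1}+(1-\rho)^m(1+m)+o(1)\;=\;m\big(1-(1-\rho)^m\big)+(1-\rho)^m+o(1).
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that the adaptivity gap of both problems is at least $1/(1-1/e)=e/(e-1)$.\qed

\end{document}
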